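\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}_m}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\qf}[1]{\langle #1\rangle}

\title[Hyperplane complements over a ring]{Motivic cohomology of hyperplane complements over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a hyperplane arrangement of constant combinatorial type over any commutative ring, and for any motivic ring spectrum, $\A^1$-invariant or not, we determine the cohomology ring of the complement by generators and relations. Over a connected noetherian base the condition on the type is necessary.
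\end{abstract}
\maketitle

\section*{Introduction}

Let $R$ be a commutative ring, $S=\Spec R$, and let $U\subset \A^d_R$ be obtained by removing hyperplanes $\{\phi_i=0\}$, $i=1,\dots,r$. When $R$ is a perfect field, Chatzistamatiou (\cite{Ch}, Theorem 3.5) showed that the units of $U$ generate its motivic cohomology over that of $R$, and he found the defining relations. This is a motivic form of the theorem of Orlik and Solomon \cite{OS}. Peng \cite{Peng} proved the analogue for Milnor--Witt motivic cohomology over perfect fields of characteristic $\neq2$. For arrangements with normal crossings, the stable homotopy type of $U$ is computed in (\cite{DDO}, \S3.5). These results rest on a ground field and on $\A^1$-invariance.

Here we remove both assumptions. Let $E$ be any homotopy commutative ring in the category of motivic spectra over $S$ of Annala, Hoyois and Iwasa \cite{AHI}, and put $E(X)=\bigoplus_{p,q}E^{p,q}(X)$. Examples are the motivic cohomology of singular schemes of Elmanto--Morrow and Bouis (\cite{EM}, \cite{Bouis}), algebraic $K$-theory, syntomic cohomology, and all homotopy commutative rings in the Morel--Voevodsky category $SH(S)$, such as the sphere. The arrangement has \emph{constant type} if the same subfamilies of $1,\phi_1,\dots,\phi_r$ are linearly independent over every residue field of $R$.

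For such arrangements we first decompose the group $E(U)$ (Corollary \ref{cor:additive}). In the case of $K$-theory this extends the fundamental theorem of Bass from $\G$ to $U$.

For the ring structure, $E(S)$ and the units no longer suffice as generators. Indeed $H^2(-,\Z(1))=\mathrm{Pic}$, and for the cusp $R=k[t^2,t^3]$ the ring $R[x]$ has new line bundles but no new units. We must also allow classes on affine spaces to be evaluated at regular functions. Let
\[
P(U)=\operatorname*{colim}_{g:\,U\to\A^n}E(\A^n).
\]
Its elements are formal values $\alpha\{g\}$, where $\alpha\in E(\A^n)$ and $g\in\cO(U)^n$. If $E$ is $\A^1$-invariant then $P(U)=E(S)$. A unit $f$ has a class $[f]$ of bidegree $(1,1)$, and there is a Hopf element $\eta\in E^{-1,-1}(S)$. Finally, if $\alpha\in E(\A^n\times\A^1)$ vanishes where the last coordinate $x$ is zero, then $\alpha\cdot[x]$ extends uniquely to a class $\delta\alpha\in E(\A^n\times\A^1)$ (Proposition \ref{prop:delta}).

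\begin{thm*}[Theorem \ref{thm:main}]
Suppose that $S$ is connected and that the arrangement has constant type. Then $E(U)$ is the bigraded commutative $P(U)$-algebra, in the sense of \eqref{eq:comm}, with generators $\ell(f)$, $f\in\cO(U)^\times$, corresponding to the classes $[f]$, and with defining relations
\begin{align*}
&(1)\quad \ell(u(g))=[u]\{g\} &&\text{for } u\in R[x_1,\dots,x_n]^\times,\\
&(2)\quad \ell(f_1)\cdots\ell(f_t)=0 &&\text{for } f_1+\dots+f_t=1,\\
&(3)\quad \ell(f)^2=[-1]\,\ell(f),\\
&(4)\quad \ell(ff')=\ell(f)+\ell(f')+\eta\,\ell(f)\ell(f'),\\
&(5)\quad \alpha\{g,f\}\,\ell(f)=(\delta\alpha)\{g,f\} &&\text{for } \alpha|_{\A^n\times0}=0.
\end{align*}
\end{thm*}

For motivic cohomology over a perfect field, $\eta=0$ and (5) is empty, and we recover the theorem of \cite{Ch}. Relation (4) appears in \cite{Peng}. Relation (5) is a general form of $f\cdot d\log f=df$. It is the only new kind of relation caused by the failure of $\A^1$-invariance. Disconnected $S$ needs one more evident relation (Remark \ref{rem:base}).

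One would like to drop the hypothesis on the type as well, but this is impossible. For connected noetherian $S$, the presentation holds for all $E$ \emph{if and only if} the type is constant. Otherwise the units already fail to generate ordinary motivic cohomology after a base change to a discrete valuation ring (Theorem \ref{thm:converse}). For arbitrary arrangements we prove only an additive statement, in $SH(S)$ (Proposition \ref{prop:filtration}).

We use the Bass theorem of \cite{AHI} and the Milnor--Witt relations of Hoyois \cite{Hoyois}; for these relations in $SH(S)$ see Druzhinin \cite{Dr}. Deletion and restriction, which also underlie \cite{Ch} and \cite{Peng}, and broken circuits are classical \cite{OT}. Our proof that the relations are complete is a cohomological version of expansion into partial fractions (for functions, see \cite{DP}).

\section{Additive generators}

\subsection{}
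Until \S\ref{sec:nonconstant}, schemes are smooth over $S$ unless stated otherwise, and products are taken over $S$. A class on $X\times\A^n$ is written $\alpha(x_1,\dots,x_n)$, and pullbacks are indicated by substitution. Restriction to an open subset is usually omitted from the notation. For a finite set $J$, let $N^JE(X)\subset E(X\times\A^J)$ be the group of classes vanishing on each coordinate hyperplane. We write $NE(X)$ if $|J|=1$.

We need three facts about $E$.

\medskip\noindent
(E1) For fixed $q$, the groups $E^{*,q}$ are the homotopy groups of a Zariski sheaf of spectra. This sheaf sends the blowup square of $X\times0\subset X\times\A^n$ to a cartesian square. This is part of the definition of a motivic spectrum in \cite{AHI}.

\medskip\noindent
(E2) There are classes $\eta\in E^{-1,-1}(S)$ and $[f]\in E^{1,1}(X)$ for $f\in\cO(X)^\times$, compatible with pullback. With $\qf f=1+\eta[f]$ they satisfy
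\[
[1]=0,\qquad [ff']=[f]+\qf f[f'],\qquad \qf{-1}\eta=-\eta,
\]
and $[f][1-f]=0$ when $f$ and $1-f$ are units (\cite{Hoyois}, Theorem 1.1). Moreover
\begin{equation}\label{eq:comm}
ab=(-1)^{pp'}\qf{-1}^{qq'}\,ba\qquad\text{for $a,b$ of bidegrees $(p,q),(p',q')$,}
\end{equation}
because the swap of $\P^1\otimes\P^1$ is $\qf{-1}$ (\cite{Hoyois}, \S3). Here we use the sign convention customary for motivic cohomology. It differs by the factor $(-1)^{(p-q)q'}$ from the product based on the two circles $S^1$ and $\Sigma^{-1}\P^1$, so the two agree on the diagonal $p=q$. Note that $\eta$ commutes with every $[f]$, and that $f\mapsto\qf f$ is a homomorphism to the central units.

\medskip\noindent
(E3) Every class on $X\times\G$ can be written uniquely as
\[
a(x)+b(x^{-1})+c\,[x],\qquad a\in E(X\times\A^1),\quad b\in NE(X),\quad c\in E(X).
\]
Indeed, $[x]$ and the two inclusions give an equivalence of motivic spectra $\G\simeq\Sigma^{-1}\P^1\oplus(\P^1-\infty)\oplus(\P^1-0)$, all schemes being pointed at $1$ (\cite{AHI}, Proposition 4.12; \cite{Hoyois}, \S2). The decomposition is natural in $X$. We call $a(0)\in E(X)$ the \emph{constant term} of the class.

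\medskip
For units $f_i$ indexed by an ordered set, put $[f]_L=\prod_{i\in L}[f_i]$, in increasing order. Applying (E3) to one variable after another gives the following.

\begin{lemma}\label{lem:torus}
Every class on $X\times\G^I$ is uniquely a sum, over the partitions $I=G\sqcup J\sqcup L$, of terms
\[
\alpha(x_G,x_J^{-1})\,[x]_L,\qquad \alpha\in N^JE(X\times\A^G).
\]
It extends across $x_i=0$ if and only if all its nonzero terms have $i\in G$.
\end{lemma}

\subsection{}
For the induction we need a slightly wider setting. Let $V=\Spec\Sym M$, with $M$ a finitely generated projective $R$-module. Let $\phi_1,\dots,\phi_r\in R\oplus M$ be any affine functions on $V$, and put $\phi_0=1$. For $I\subset\{1,\dots,r\}$ let $Y_I$ be the zero scheme of the $\phi_i$, $i\in I$, and let $U_I$ be the open set where they are all invertible. Put $U=U_{\{1,\dots,r\}}$.

We assume constant type. A subset of $\{0,\dots,r\}$ is \emph{independent} if the corresponding functions are linearly independent on one, hence on every, fibre of $V\to S$. A \emph{circuit} is a minimal dependent set. Note that $U$ is empty if some $\phi_i$ is zero on the fibres.

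Call $I\subset\{1,\dots,r\}$ \emph{transversal} if $\{0\}\cup I$ is independent. Then $1$ and the $\phi_i$, $i\in I$, form a basis of a direct summand of $R\oplus M$. The choice of a complement $M'$ gives
\begin{equation}\label{eq:split}
V\cong Y_I\times\A^I,\qquad U_I\cong Y_I\times\G^I,\qquad Y_I\cong\Spec\Sym M',
\end{equation}
with the $\phi_i$ as coordinates on $\A^I$. Call $I$ an \emph{nbc set} (no broken circuit) if
\[
\{j\}\cup\{i\in I: i>j\}\quad\text{is independent for every } j=0,\dots,r.
\]
Such a set is transversal.

For transversal $I$, Lemma \ref{lem:torus} shows that the subgroup
\[
D_I=\bigoplus_{J\subset I}\bigl\{\alpha(\phi_J^{-1})\,[\phi]_{I-J}:\alpha\in N^JE(Y_I)\bigr\}
\]
satisfies
\begin{equation}\label{eq:complement}
E(U_I)=D_I\oplus\sum_{i\in I}E(U_{I-i}).
\end{equation}

\begin{proposition}\label{prop:additive}
Restriction induces an isomorphism
\[
\bigoplus_{I\ \mathrm{nbc}}D_I\longrightarrow E(U).
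\]
\end{proposition}

\begin{proof}
Let $F$ be the graded presheaf of homotopy groups of a Zariski sheaf of spectra. Call $F$ admissible if $F(X\times\A^1)\to F(X\times\G)$ has a retraction natural in $X$. By (E1) and (E3), each $E^{*,q}$ is admissible. If $F$ is admissible, then
\[
F'(X)=F(X\times\G)/F(X\times\A^1)
\]
consists of the homotopy groups of the cofibre sheaf. It is admissible too, since a natural retraction for $F$ passes to the quotient. We prove the proposition for every admissible $F$ and for arbitrary graded complements $D_I$ as in \eqref{eq:complement}, by induction on $r$.

The case $r=0$ is trivial. If $\phi_r$ is zero on the fibres, both sides vanish. If it is a nonzero constant on the fibres, omitting it changes neither $U$ nor the nbc sets. So assume that $\{r\}$ is transversal, and write $V=Y\times\A^1$ with $Y=Y_{\{r\}}$. For $W\subset V$ open, $W\cap Y$ is closed both in $W$ and in the open set $(W\cap Y)\times\A^1$. Zariski excision therefore gives a long exact sequence, natural in $W$,
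\begin{equation}\label{eq:residue}
\cdots\to F(W)\to F(W-Y)\xrightarrow{\ \partial\ }F'(W\cap Y)\to\cdots.
\end{equation}

The restrictions of $\phi_1,\dots,\phi_{r-1}$ to $Y$ have constant type, because a set is independent on $Y$ exactly when its union with $\{r\}$ is independent on $V$. The nbc sets not containing $r$ are those of $\phi_1,\dots,\phi_{r-1}$ on $V$. The others are the sets $I=J\cup\{r\}$ with $J$ an nbc set on $Y$.

Take such an $I$. By \eqref{eq:split} and admissibility, $F(U_J)\to F(U_I)$ is injective. So \eqref{eq:residue} for $W=U_J$ gives
\[
\partial:F(U_I)/F(U_J)\xrightarrow{\ \cong\ }F'(U_J\cap Y).
\]
The same holds with $J-j$ and $I-j$ in place of $J$ and $I$, for $j\in J$. Hence $\partial$ maps $D_I$ isomorphically onto a complement of $\sum_{j\in J}F'(U_{J-j}\cap Y)$ in $F'(U_J\cap Y)$.

Put $U'=U_{\{1,\dots,r-1\}}$. The induction hypothesis for $F'$ on $Y$ now says that the composite
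\[
\bigoplus_{I\ \mathrm{nbc},\ r\in I}D_I\to F(U)\xrightarrow{\ \partial\ }F'(U'\cap Y)
\]
is bijective. Thus \eqref{eq:residue} for $W=U'$ splits, and $F(U)$ is the direct sum of $F(U')$ and these $D_I$. The induction hypothesis for $F(U')$ finishes the proof.
\end{proof}

\begin{corollary}\label{cor:additive}
For an arrangement of constant type,
\[
E^{p,q}(U)\cong\bigoplus_{I\ \mathrm{nbc}}\ \bigoplus_{J\subset I}N^JE^{\,p-|I-J|,\,q-|I-J|}(Y_I).
\]
In particular $K_m(U)\cong\bigoplus_{I\ \mathrm{nbc}}\bigoplus_{J\subset I}N^{|J|}K_{m-|I-J|}(Y_I)$ for all $m\in\Z$.
\end{corollary}

\begin{corollary}\label{cor:injective}
If the type is constant and $U\neq\emptyset$, then $E(U_I)\to E(U)$ is injective for every $I\subset\{1,\dots,r\}$.
\end{corollary}

\begin{proof}
Renumber so that $I$ is an initial segment. Then the nbc sets of $(\phi_i)_{i\in I}$ are nbc sets of the whole arrangement.
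\end{proof}

\section{Relations}

\subsection{}
Corollary \ref{cor:injective} lets us test an identity after removing further hyperplanes, provided that the type stays constant. In this way the arguments given for fields by Milnor (\cite{Milnor}, \S1) and Morel (\cite{Morel}, Chapter 3) become available over $R$.

\begin{proposition}\label{prop:steinberg}
Let $f,f_1,\dots,f_t$ be units on $X$ with $\sum f_k=1$. Then $[f]^2=[-1][f]$ and $[f_1]\cdots[f_t]=0$.
\end{proposition}

\begin{proof}
For the first identity we may take $f=x$ on $\G$, and by Corollary \ref{cor:injective} we may invert $1-x$. From $[x]=-\qf x[x^{-1}]$ we get $[1-x^{-1}][x]=0$. Since $1-x=(1-x^{-1})(-x)$, it follows that
\[
0=[1-x][x]=\qf{1-x^{-1}}[-x][x].
\]
Now use $[-x]=[-1]+\qf{-1}[x]=\qf{-1}([x]-[-1])$.

For the second identity, let $s_1,\dots,s_{t-1}$ be coordinates on $\A^{t-1}$, and put $s_0=0$, $s_t=1$. The universal case is $f_k=s_k-s_{k-1}$, on the open set where these are invertible. Add $s_1,\dots,s_{t-1}$ to this arrangement. All its functions, and also $\phi_0$, have the form $s_k-s_l$. Over any field, a family of such functions is independent exactly when the edges $\{k,l\}$ form a forest. So the type is constant, and by Corollary \ref{cor:injective} we may invert the $s_k$ for $k\geq1$.

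Modulo the ideal generated by $[s_k]$ we have $[a]\equiv[a/s_k]$ for each unit $a$. For $k\geq2$ this gives
\[
[s_{k-1}][f_k]\equiv[s_{k-1}/s_k][f_k/s_k]=0.
\]
By induction, $[f_1]\cdots[f_k]$ is a multiple of $[s_k]$. Finally $[s_t]=0$.
\end{proof}

The first identity gives $\qf f[f]=\qf{-1}[f]$, and therefore
\begin{equation}\label{eq:inverse}
[f^{-1}]=-\qf{-1}[f].
\end{equation}
Together with \eqref{eq:comm} and the formulas for $[f]^2$ and $[ff']$, this proves the next statement.

\begin{corollary}\label{cor:span}
For any units $f_1,\dots,f_t$, the $E(S)$-span of the products $[f]_L$, $L\subset\{1,\dots,t\}$, is a ring. It contains the class of every Laurent monomial in the $f_k$.
\end{corollary}

\subsection{}
The remaining identities come from the blowup of $\A^2$ at the origin. Let $B_1,B_2$ be its standard charts and $B_{12}$ their intersection. Fix $X$. For $W=B_1,B_2,B_{12}$, let $\tilde E(W)$ be the group of classes on $X\times W$ which vanish on the exceptional divisor. Let $\tilde E(\A^2)$ be the group of classes on $X\times\A^2$ which vanish on $X\times0$.

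\begin{lemma}\label{lem:blowup}
The following sequence is exact:
\[
0\to\tilde E(\A^2)\to\tilde E(B_1)\oplus\tilde E(B_2)\to\tilde E(B_{12})\to0.
\]
\end{lemma}

\begin{proof}
In all four cases the closed subscheme is a retract, so $\tilde E$ is relative cohomology. By (E1), $\tilde E(\A^2)$ is also the cohomology of the blowup relative to the exceptional divisor. The groups therefore form a long exact Mayer--Vietoris sequence. The first map is injective in all degrees, because $E(X\times\A^2)\to E(X\times\G^2)$ is injective by (E3).
\end{proof}

The next statement is a form of the projection formula for the Gysin map of Tang \cite{Tang}. We prove it directly.

\begin{proposition}\label{prop:delta}
For $\alpha\in NE(X)$, the class $\alpha(x)[x]$ on $X\times\G$ extends to a unique class $\delta\alpha$ on $X\times\A^1$.
\end{proposition}

\begin{proof}
Uniqueness follows from (E3). Blow up the plane with coordinates $x$ and $x/y$. The charts have coordinates $(x,y^{-1})$ and $(x/y,y)$. Their intersection is $\Spec R[x,y^{\pm1}]$, with exceptional divisor $x=0$. Lemma \ref{lem:blowup} gives $\gamma_1,\gamma_2\in E(X\times\A^2)$ with
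\[
\alpha(x)[y]=\gamma_1(x,y^{-1})+\gamma_2(x/y,y).
\]
Invert $x$ and substitute $y=xw$. We obtain
\[
\alpha(x)[x]+\alpha(x)\qf x[w]=\gamma_1(x,x^{-1}w^{-1})+\gamma_2(w^{-1},xw).
\]
Take constant terms with respect to $w$. The left side gives $\alpha(x)[x]$. The first summand on the right gives $\gamma_1(x,0)$. The second summand is defined for $(x,w)\in\A^1\times\G$, so by naturality its constant term also extends across $x=0$.
\end{proof}

\begin{lemma}\label{lem:plane}
Every $\alpha\in E(X\times\A^2)$ has the form
\[
\alpha(x,y)=\beta(x,xy)+\gamma(y,xy)+\theta(x,y),
\]
where $\beta,\gamma\in E(X\times\A^2)$, and $\theta$ is the extension across $x=0$ of $c(xy)[x]$ for some $c\in NE(X)$.
\end{lemma}

\begin{proof}
For $(x,z)\in\G\times\A^1$, use (E3) to write
\[
\alpha(x,z/x)=\beta(x,z)+b(x^{-1},z)+c(z)[x],\qquad b(0,z)=0.
\]
At $z=0$ the left side extends across $x=0$. By uniqueness, $b$ and $c$ vanish at $z=0$. So $\theta$ exists, by Proposition \ref{prop:delta}. Put
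\[
b'(x,y)=\alpha(x,y)-\beta(x,xy)-\theta(x,y).
\]
Where $x$ is invertible, $b'(x,y)=b(x^{-1},xy)$. In particular $b'(x,0)$ vanishes on $X\times\G$, hence on $X\times\A^1$.

Now $(x,y)$ and $(x^{-1},z)$, with $z=xy$, are coordinates on the two charts of the blowup of the $(y,z)$-plane. The classes $b'$ and $b$ vanish on the exceptional divisor and agree on the overlap. By Lemma \ref{lem:blowup} they come from a class $\gamma(y,z)$.
\end{proof}

For $t\geq1$ embed $T=\G^t$ in $\P^t$ by $(1:x_1:\dots:x_t)$. For $k=0,\dots,t$ let $T_k\cong\A^1\times\G^{t-1}$ be the open set on which all homogeneous coordinates other than the $k$-th are invertible.

\begin{lemma}\label{lem:projective}
We have
\[
E(X\times T)=\sum_{k=0}^tE(X\times T_k)+E(X)\,[x_1]\cdots[x_t].
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:torus} it suffices to show that $\alpha(x_J^{-1})[x]_L$ extends to $X\times T_0$ when $J\neq\emptyset$ and $\alpha\in N^JE(X)$. Choose $j\in J$. Then $v=x_j^{-1}\in\A^1$ and $y_k=x_k/x_j\in\G$, $k\neq j$, are coordinates on $T_0$. Since $x_k^{-1}=v/y_k$, the class $\alpha(x_J^{-1})$ extends to $X\times T_0$, and the extension vanishes at $v=0$. By Corollary \ref{cor:span}, $[x]_L=a+[v]b$, where $a$ and $b$ are classes in the variables $y_k$ alone. Apply Proposition \ref{prop:delta} to the variable $v$.
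\end{proof}

\section{The ring structure}

\subsection{}
Let $X$ be affine. Explicitly, $P(X)$ is the bigraded group generated by symbols $\alpha\{g\}$, with $\alpha\in E(\A^n)$ and $g:X\to\A^n$. They are additive in $\alpha$ and satisfy $(p^*\alpha)\{g\}=\alpha\{p\circ g\}$ for polynomial maps $p$. The product is $\alpha\{g\}\beta\{h\}=(\alpha\times\beta)\{g,h\}$. If $g$ is a closed immersion, then every element has the form $\alpha\{g\}$.

Let $A(X)$ be the ring obtained from $P(X)$ by adjoining elements $\ell(f)$ of bidegree $(1,1)$, for $f\in\cO(X)^\times$, subject to \eqref{eq:comm} and to the relations (1)--(5) of the introduction. In these relations $g$ runs through $\cO(X)^n$, $n\geq0$, and $f,f',f_k$ run through the units. By (E2) and Propositions \ref{prop:steinberg} and \ref{prop:delta} there is a ring homomorphism, natural in $X$,
\[
\rho_X:A(X)\to E(X),\qquad \alpha\{g\}\mapsto g^*\alpha,\quad \ell(f)\mapsto[f].
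\]
Formula \eqref{eq:inverse} and Corollary \ref{cor:span} are formal consequences of \eqref{eq:comm}, (1), (3) and (4), so they also hold for $\ell$.

Assume that $S$ is connected, that the type is constant and that $U\neq\emptyset$.

\begin{lemma}\label{lem:units}
The products $\ell(\phi)_L$, $L\subset\{1,\dots,r\}$, generate $A(U)$ as a $P(U)$-module.
\end{lemma}

\begin{proof}
By (1), (4) and Corollary \ref{cor:span}, it suffices to write each unit $f$ as $u(g)\prod\phi_i^{n_i}$, with $u$ an invertible polynomial. Discarding some $\phi_i$ without changing $U$, we may assume that they define distinct hyperplanes in each fibre.

Let $R$ be reduced. After multiplying $f$ by a power of $\Phi=\prod\phi_i$, we have $ff'=\Phi^m$ with $f,f'\in\cO(V)$. On the fibre over $s$, $f$ is a nonzero scalar multiple of some $\prod\phi_i^{n_i(s)}$. Expanding $f$ and $f'$ in powers of $\phi_i$ by means of \eqref{eq:split}, we see that the sets $\{n_i\geq k\}$ and $\{n_i\leq k\}$ are closed. So each $n_i$ is constant. The element $h=\prod\phi_i^{n_i}$ is nonzero in each fibre, so it spans a direct summand of the projective $R$-module $\cO(V)$. The image of $f$ in the projective module $\cO(V)/Rh$ is zero in each fibre, hence zero. Thus $f=\lambda h$ with $\lambda\in R^\times$.

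For general $R$ we conclude that $f=\lambda(1+\sum\nu_kg_k)\prod\phi_i^{n_i}$, with $\nu_k\in R$ nilpotent and $g_k\in\cO(U)$. Take $u=\lambda(1+\sum\nu_kx_k)$.
\end{proof}

\begin{proposition}\label{prop:boolean}
The map $\rho_X$ is bijective for $X=\A^n\times\G^k$, and for $X=U_I$ with $I$ transversal.
\end{proposition}

\begin{proof}
By \eqref{eq:split}, $U_I$ is a retract of some $\A^n\times\G^k$, so the first case implies the second. We use induction on $k$. For $k=0$ we have $P(X)=E(X)$, and $P(X)\to A(X)$ is onto by (1).

Let $X=Z\times\G$ with $Z=\A^n\times\G^{k-1}$, and let $x$ be the last coordinate. Let $\Sigma\subset A(X)$ be the sum of $A(Z)\ell(x)$ and the images of $A(Z\times\A^1)$ under the maps given by $x$ and $x^{-1}$. This is a left $A(Z)$-submodule. By induction and (E3), $\rho_X$ maps $\Sigma$ bijectively onto $E(X)$. It remains to see that $\Sigma=A(X)$.

Choose a closed immersion $g:Z\to\A^m$. By Lemma \ref{lem:units}, the $A(Z)$-module $A(X)$ is generated by the elements $\xi$ and $\xi\ell(x)$, where $\xi=\alpha\{g,x,x^{-1}\}$ and $\alpha\in E(\A^m\times\A^2)$. Decompose $\alpha$ by Lemma \ref{lem:plane}. Relation (5) gives $\theta\{g,x,x^{-1}\}=c\{g,1\}\ell(x)$. Hence
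\[
\xi=\beta\{g,x,1\}+\gamma\{g,x^{-1},1\}+c\{g,1\}\ell(x)\in\Sigma.
\]
Now multiply the three terms by $\ell(x)$. With $\beta_0(x)=\beta(x,1)-\beta(0,1)$, an element of $NE(\A^m)$, relation (5) gives
\[
\beta\{g,x,1\}\ell(x)=\beta\{g,0,1\}\ell(x)+(\delta\beta_0)\{g,x\}\in\Sigma.
\]
The second term is treated in the same way, using $\ell(x)=-\qf{-1}\ell(x^{-1})$. For the third term use (3).
\end{proof}

The following lemma is the expansion into partial fractions.

\begin{lemma}\label{lem:fractions}
Let $I\subset\{1,\dots,r\}$, and let $C\subset I\cup\{0\}$ be a circuit with least element $c$. Then $A(U_I)$ is the sum of the images of the $A(U_{I-i})$, $i\in C-c$.
\end{lemma}

\begin{proof}
Write $C-c=\{i_1,\dots,i_t\}$. Here $t\geq1$, because $U\neq\emptyset$. The $\phi_{i_k}$ form a basis of a direct summand of $R\oplus M$, and in every fibre this summand contains $\phi_c$. Hence
\[
\phi_c-\nu=\lambda_1\phi_{i_1}+\dots+\lambda_t\phi_{i_t}
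\]
with $\nu$ a nilpotent function and $\lambda_k\in R$. Since $C$ is a circuit, each $\lambda_k$ is nonzero in every residue field, so it is a unit.

Put $X=U_I$, $X_k=U_{I-i_k}$ and $W=U_{I-\{i_1,\dots,i_t\}}$. On $W$ the function $\phi_c-\nu$ is invertible, and
\[
f_k=\lambda_k\phi_{i_k}/(\phi_c-\nu)\in\cO(W),\qquad f_1+\dots+f_t=1.
\]
Thus $X$ is obtained from $W$ by inverting all $f_j$, and $X_k$ by inverting those with $j\neq k$. If $t=1$ then $X=X_1$, so assume $t\geq2$.

Let $\Sigma\subset A(X)$ be the sum of the images of the $A(X_k)$. It is a left $A(W)$-submodule. Choose a closed immersion $g:W\to\A^n$. Then
\[
h=(g,f_1,\dots,f_t):X\to\A^n\times T
\]
is a closed immersion, so $h^*$ is onto on $P$. Each $\phi_{i_k}$ is the product of $f_k$ and a unit on $W$. By Lemma \ref{lem:units} and \eqref{eq:comm}, the image of $h^*:A(\A^n\times T)\to A(X)$ therefore generates $A(X)$ as an $A(W)$-module. We show that this image lies in $\Sigma$.

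By Proposition \ref{prop:boolean}, Lemma \ref{lem:projective} gives
\[
A(\A^n\times T)=\sum_{k=0}^tA(\A^n\times T_k)+A(\A^n)\,\ell(x_1)\cdots\ell(x_t).
\]
The last summand is killed by $h^*$, by (2). For $k\geq1$, the map $h$ extends to $X_k\to\A^n\times T_k$, so the $k$-th summand maps into $\Sigma$.

For $k=0$, let $T'\subset T'_k\subset\P^{t-1}$, $k=1,\dots,t$, be the analogous open sets for the homogeneous coordinates $z_1,\dots,z_t$. Put
\[
h'=\bigl(g,(f_1:\dots:f_t)\bigr):X\to\A^n\times T'.
\]
Since $\sum f_k=1$, the map $h:X\to\A^n\times T_0$ is the composite of $h'$ with
\[
T'\to T_0,\qquad (z_1:\dots:z_t)\mapsto(z_1+\dots+z_t:z_1:\dots:z_t).
\]
So it suffices to show that $h'^*A(\A^n\times T')\subset\Sigma$. Apply Lemma \ref{lem:projective} once more, now to $T'$. The map $h'$ extends to $X_k\to\A^n\times T'_k$ for every $k=1,\dots,t$. This leaves only the product $\ell(f_2/f_1)\cdots\ell(f_t/f_1)$. By Corollary \ref{cor:span} it is an $E(S)$-linear combination of the $\ell(f)_L$. If $k\notin L$, then $\ell(f)_L$ comes from $X_k$. If $L=\{1,\dots,t\}$, it vanishes by (2).
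\end{proof}

\begin{thm}\label{thm:main}
Let $R$ be a commutative ring with connected spectrum, and let $E$ be a homotopy commutative motivic ring spectrum over $R$. If $U\neq\emptyset$ is the complement of an arrangement of constant type, then
\[
\rho_U:A(U)\longrightarrow E(U)
\]
is an isomorphism.
\end{thm}

\begin{proof}
By Proposition \ref{prop:boolean} we may regard $D_I$ as a subgroup of $A(U_I)$ for transversal $I$. This gives a map
\[
\sigma:\bigoplus_{I\ \mathrm{nbc}}D_I\to A(U),
\]
and $\rho_U\sigma$ is bijective by Proposition \ref{prop:additive}. So it suffices to show that $\sigma$ is onto. We prove that, for every $I\subset\{1,\dots,r\}$, the image of $A(U_I)$ in $A(U)$ is contained in the image of $\sigma$. The induction is on the weight $\sum_{i\in I}i$.

If $I$ is an nbc set, then $A(U_I)=D_I+\sum_{i\in I}A(U_{I-i})$ by \eqref{eq:complement} and Proposition \ref{prop:boolean}. The sets $I-i$ have smaller weight.

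If not, some set $\{j\}\cup\{i\in I:i>j\}$ contains a circuit $C$. With $c=\min C$ we have $C-c\subset I$. Put $I^+=(I\cup\{c\})-\{0\}$. The map $A(U_I)\to A(U)$ factors through $A(U_{I^+})$. By Lemma \ref{lem:fractions}, this group is the sum of the images of the $A(U_{I^+-i})$, $i\in C-c$. Since $c<i$, each $I^+-i$ has smaller weight than $I$.
\end{proof}

\begin{remark}\label{rem:base}
Connectedness entered only in Lemma \ref{lem:units}. For arbitrary $R$, an idempotent $e\in R$ defines an idempotent $e\in E^{0,0}(S)$. Add to the definition of $A$ the relations $e\,\ell(f)=e\,\ell(f')$ whenever $ef=ef'$; they hold in $E$. The exponents $n_i$ in the proof of the lemma are constant on the parts of a finite open partition of $S$. So the lemma, and with it the theorem, remain true.

The theorem also describes $E'(U\times_SS')$ for a ring spectrum $E'$ over any $R$-scheme $S'$: take for $E$ the direct image of $E'$.
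\end{remark}

\subsection{Homotopy invariant theories}
If $E$ is $\A^1$-invariant, then $P(X)=E(S)$ and $N^JE=0$ for $J\neq\emptyset$. Proposition \ref{prop:additive} and Theorem \ref{thm:main} then take the following form.

\begin{corollary}\label{cor:invariant}
In the situation of Theorem \ref{thm:main}, let $E$ be $\A^1$-invariant. Then $E(U)$ is a free $E(S)$-module on the classes $[\phi]_I$, with $I$ an nbc set. As a bigraded commutative $E(S)$-algebra it is generated by the $\ell(f)$, $f\in\cO(U)^\times$. The defining relations are {\rm(2), (3), (4)} and $\ell(f)=[\lambda]$ whenever $f$ is congruent to $\lambda\in R^\times$ modulo the nilradical of $R$.
\end{corollary}

This applies, for instance, to the stable motivic cohomotopy of the complement of any graphic arrangement over $\Z$, and of any arrangement over any field.

\subsection{Arrangements of non-constant type}\label{sec:nonconstant}
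We now drop the assumption on the type, so that independence and the nbc condition depend on the point of $S$. Both are open conditions.

Write $H$ for motivic cohomology as represented by Spitzweck's ring spectrum $H\Z$ in $SH$ \cite{Sp}. This spectrum is compatible with base change. For a field $k$, $H^{m,m}(k)$ is the Milnor group $K^M_m(k)$, and it is zero for $m<0$. For a discrete valuation ring $O$ we have $H^{1,1}(O)=O^\times$.

\begin{thm}\label{thm:converse}
Let $S$ be connected and noetherian. Suppose that each $\phi_i$ defines a hyperplane in every fibre of $\A^d_R$, and that the type is not constant. Then there is a homomorphism from $R$ to a discrete valuation ring $O'$ such that $H(U_{O'})$ is not generated over $H(O')$ by classes of units. In particular, $\rho_U$ is not surjective for some ring spectrum $E$ in $SH(S)$.
\end{thm}

\begin{proof}
The type is not constant on some irreducible component of $S$, so it changes along a specialization. By (\cite{Stacks}, Tag 054F) there is a discrete valuation ring $O$ over $R$ whose fraction field $K$ and residue field $k$ give different types. So some circuit $C$ over $k$ is independent over $K$.

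Using elements of $C$, extend $\{0\}$ to a set $\{0\}\sqcup I$ of cardinality $|C|$ which is independent over $K$. Then $C=I\sqcup\{c\}$, where $c=0$ if $0\in C$. Renumber the hyperplanes so that $C\cup\{0\}$ is an initial segment and $c=\min C$. Then $I$ is an nbc set over $K$ but not over $k$. Put $n=|I|$.

Let $O'=O[\varpi]/(\varpi^2-\pi)$, with $\pi$ a uniformizer of $O$. This is a discrete valuation ring with uniformizer $\varpi$ and residue field $k$. Call its fraction field $K'$. By Corollary \ref{cor:invariant} over $K'$, a class in $H^{n+1,n+1}(U_{K'})$ has a well-defined coefficient of $[\phi]_I$, which lies in $H^{1,1}(K')=K'^\times$. We consider the valuation of this coefficient.

The units of $U_{O'}$ are the products $\lambda\prod\phi_i^{n_i}$ with $\lambda\in O'^\times$, by unique factorization. So the algebra they generate is spanned over $H(O')$ by the $[\phi]_L$, $L\subset\{1,\dots,r\}$. The expansion of $[\phi]_L$ in the nbc basis is already defined over $K$. For an element of this algebra of bidegree $(n+1,n+1)$, the coefficient of $[\phi]_I$ is therefore a sum of products from $H^{m,m}(O')\cdot H^{1-m,1-m}(K)$. Only $m=0,1$ contribute in $H(K')$. So the coefficient lies in $O'^\times K^\times$ and has even valuation.

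We construct a class for which the valuation is odd. Corollary \ref{cor:invariant} over $k$ gives $[\phi]_I=\sum_J\bar a_J[\phi]_J$ on $U_k$. Here $J$ runs through the nbc sets over $k$, and $\bar a_J\in K^M_{n-|J|}(k)$. Being sums of symbols, the $\bar a_J$ lift to classes $a_J\in H(O')$. Then
\[
w=[\phi]_I-\sum_Ja_J[\phi]_J\in H^{n,n}(U_{O'})
\]
vanishes on the special fibre $i:U_k\to U_{O'}$. The localization sequence
\[
H(U_{O'})\to H(U_{K'})\xrightarrow{\ \partial\ }H_{U_k}(U_{O'})
\]
is $H(U_{O'})$-linear up to sign. The action on the last term factors through $H(U_k)$, because $i^!H\Z$ is a module over $i^*H\Z$. Hence $\partial([\varpi]w)=\pm\partial([\varpi])\,w=0$, and $[\varpi]w$ extends to $U_{O'}$. Every $J$ above is an nbc set over $K'$ and differs from $I$. So the coefficient of $[\phi]_I$ in $[\varpi]w$ is $[\varpi]$, and the extension does not lie in the algebra generated by the units.

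For the last assertion, let $E$ be the direct image of $H\Z$ along $\Spec O'\to S$, so that $E(X)=H(X_{O'})$.
\end{proof}

What survives without any hypothesis is a filtered form of the nbc basis. Let $S_I\subset S$ be the open set over which $I$ is an nbc set.

\begin{proposition}\label{prop:filtration}
For arbitrary affine functions $\phi_1,\dots,\phi_r$, the object $\Sigma^\infty U_+$ of $SH(S)$ is an iterated extension of the objects
\[
\Sigma^\infty(S_I)_+\wedge\G^{\wedge|I|},\qquad I\subset\{1,\dots,r\},
\]
each occurring once.
\end{proposition}

\begin{proof}
We allow $S$ to be any quasi-compact separated scheme and $V$ any affine bundle over it, and use induction on $r$. The case $r=0$ is homotopy invariance.

Both $U$ and all $S_I$ lie over the open set where $\phi_r$ is nonzero on the fibres. By extension by zero we may replace $S$ by this set. Then $Y=\{\phi_r=0\}$ is an affine bundle over the open set $S'$ where $\phi_r$ is not constant on the fibres. With $U'=U_{\{1,\dots,r-1\}}$, homotopy purity (\cite{MV}, \S3, Theorem 2.23) gives a cofibre sequence
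\[
\Sigma^\infty(U'\cap Y)_+\wedge\G\to\Sigma^\infty U_+\to\Sigma^\infty U'_+.
\]
By induction, the third term accounts for the sets $I$ with $r\notin I$. The first term accounts for those with $r\in I$, by induction applied to $Y\to S'$ and the description of the nbc sets in the proof of Proposition \ref{prop:additive}.
\end{proof}

\end{document}
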